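\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dK}{d_{\mathrm{K}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the CLT for a birth-growth model]{A short proof of
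the quantitative central limit theorem for a birth-growth model with
random growth speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seeds are born in $\R^d$ according to a Poisson process and grow into balls
with independent random speeds. A seed is exposed if no earlier ball covers
it at birth. Bhattacharjee, Molchanov and Turin used region-stabilization to
bound the Wasserstein and Kolmogorov distances between the normalized number
of exposed seeds and a Gaussian variable. We give a short direct proof of
their theorem. We write the centred count as a compensated sum whose
integrand is explicit, local, and dominated by a non-random function.
Stein's method then needs only the Mecke formula, the Poincar\'e inequality
and the second moment of a Poisson variable. The resulting bound has a
single term, holds for bounded Borel windows, and requires a speed moment of
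order $4d$ instead of $7d$. We also show that the variance is always of
volume order, which removes a side condition from the optimal rate of
convergence.
\end{abstract}

\maketitle

\section{Introduction}

The Johnson--Mehl model describes a space that is gradually filled by balls
growing from randomly placed seeds. The birth places and birth times form a
Poisson process, and in the classical version all radii increase at the same
speed. The model goes back to the study of crystallization by Kolmogorov
\cite{Kol}. One of its basic statistics is the number of \emph{exposed}
seeds, those born at a place that is still uncovered. Central limit theorems
for this number were proved by Chiu and Quine \cite{CQ} and, through
stabilization, by Penrose and Yukich \cite{PY}.

Bhattacharjee, Molchanov and Turin \cite{BMT} gave each seed its own random
speed and let all seeds grow, whether exposed or not. A fast seed can then
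cover points arbitrarily far away, so the dependence has unbounded range.
Their main result, \cite[Theorem~2.1]{BMT}, is a non-asymptotic Gaussian
approximation for the number of exposed seeds born in a convex window up to
a fixed time. It is derived from a general theorem on region-stabilizing
scores \cite{BM}, which in turn builds on the second-order Poincar\'e
inequalities of Last, Peccati and Schulte \cite{LPS}. Applying that theorem
takes five further lemmas, which estimate multiple integrals of fractional
powers of probabilities.

Second-order Poincar\'e inequalities have since been sharpened by Trauthwein
\cite{Tra} and by Trauthwein and Yukich \cite{TY}. The latter paper obtains
Kolmogorov bounds of the same one-term form as ours for sums of localizing
scores. Its Section~6.1 treats a different birth-growth model, in which only
accepted seeds grow and the speeds have exponential tails. To use
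\cite[Theorem~2.1]{TY} for the present model, one would have to combine that
general theorem with fourth moment estimates for first and second order
differences of the count.

In this paper we prove the theorem of \cite{BMT}, in a stronger form,
without any general limit theorem for Poisson functionals. Our starting
point is that a seed is exposed exactly when a certain Poisson variable
vanishes. A one-line integration by parts writes the centred indicator of
this event as a compensated sum, or Kabanov--Skorohod integral. This gives an
explicit representation of the whole centred count
(Lemma~\ref{lem:rep}). Its integrand has a non-random bound, and the
integrand at one seed is unaffected by another seed unless their balls can
meet. These two properties control all error terms in Stein's method. We use
no chaos expansions or stabilization regions, and we never compute a second
order difference of the count.

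The surrounding scheme is known. Stein's method on the Poisson space
originates in \cite{PSTU}, and its combination with the Poincar\'e inequality
is taken from \cite{Cha,LPS}. We handle the remainder by monotonicity and a
second integration by parts. This device is due to Shao and Zhang \cite{SZ}
and, for Poisson functionals, to Lachi\`eze-Rey, Peccati and Yang
\cite[Theorem~1.12]{LRPY}, following \cite{Sch,ET}. Starting from a given
Kabanov--Skorohod integral is the approach of Torrisi \cite{Tor} and of Last,
Molchanov and Schulte \cite{LMS}, who apply it to randomly centred sums over
Pareto optimal points. Our contribution is the explicit integrand for the
deterministically centred count and the short estimate that it allows.

Throughout, $N$ is a standard Gaussian variable. For an integrable random
variable $X$, the \emph{Wasserstein distance} $\dW(X,N)$ is the supremum of
$|\E\varphi(X)-\E\varphi(N)|$ over all $1$-Lipschitz functions $\varphi$. The
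\emph{Kolmogorov distance} $\dK(X,N)$ is the same supremum over the
indicators $\varphi=\ind_{(-\infty,r]}$, $r\in\R$.

Section~\ref{sec:model} contains the model, the results and the tools.
Section~\ref{sec:var} estimates the variance. Section~\ref{sec:proofs}
proves the Gaussian approximation, and uses Section~\ref{sec:var} only to
turn the bound into a rate.

\section{Model and main results}\label{sec:model}

A seed is a point $\bx=(x,t_x,v_x)$ of $\XX:=\R^d\times\R_+\times\R_+$, whose
coordinates are its location, birth time and speed. Let $\eta$ be a Poisson
process on $\XX$ with intensity measure $\mu:=\lambda\otimes\theta\otimes\nu$.
Here $\lambda$ is Lebesgue measure, $\theta$ is a locally finite measure on
$\R_+=[0,\infty)$, and $\nu$ is a probability measure on $\R_+$ with moments
$\nu_p:=\int v^p\,\nu(\diff v)$. The seeds that would cover $\bx$ at its
birth form the \emph{influence set}
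\[
  L_\bx:=\{\by\in\XX:\ t_y<t_x,\ \|x-y\|\le v_y(t_x-t_y)\}.
\]
For a counting measure $\sM$, put $H_\bx(\sM):=\ind\{\sM(L_\bx)=0\}$. A seed
$\bx$ of $\eta$ is exposed if $H_\bx(\eta)=1$. Allowing $t_y=t_x$ for
$\by\ne\bx$ would change nothing, since almost surely no two seeds share a
location.

Fix a window $W\subset\R^d$ and a time $a\in(0,\infty)$, and put
$A:=W\times[0,a]\times\R_+$. We study $F=F(\eta)$, where
\begin{equation}\label{eq:F}
  F(\sM):=\int_A H_\bx(\sM)\,\sM(\diff\bx),
\end{equation}
under the following assumptions.
\begin{enumerate}
\item[(I)] $W$ is a bounded Borel set, $\lambda(W)>0$ and $\theta([0,a])>0$.
\item[(II)] $\nu_{4d}<\infty$.
\end{enumerate}
The two positivity conditions only exclude the case where $F=0$ almost
surely. They ensure that $\Var F>0$, and we write $X:=(F-\E F)/\sqrt{\Var F}$.

\begin{theorem}\label{thm:main}
Assume (I) and (II). Then
\[
  \max\{\dW(X,N),\dK(X,N)\}\le C\,\frac{\sqrt{\lambda(W)}}{\Var F},
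\]
where $C<\infty$ depends only on $d$, $a$, $\theta([0,a])$ and $\nu_{4d}$.
\end{theorem}

For comparison, \cite[Theorem~2.1]{BMT} assumes that $W$ is a convex body,
that $\nu_{7d}<\infty$, and that $\theta$ satisfies an integrability
condition on $\R_+$. With $V:=\max_{0\le j\le d}V_j(W)$ the largest intrinsic
volume of $W$, it asserts that
\begin{align*}
  \dW(X,N)&\le C\Big[\frac{\sqrt V}{\Var F}+\frac{V}{(\Var F)^{3/2}}\Big],\\
  \dK(X,N)&\le C\Big[\frac{\sqrt V}{\Var F}+\frac{V}{(\Var F)^{3/2}}
     +\frac{V^{5/4}+V^{3/2}}{(\Var F)^2}\Big],
\end{align*}
with $C$ depending on $d$, $a$, $\theta$ and the first $7d$ moments of $\nu$.
Since $\lambda(W)=V_d(W)\le V$, Theorem~\ref{thm:main} implies both
inequalities and shows that their first terms suffice.

To obtain a rate, we need the order of the variance.

\begin{prop}\label{prop:var}
Assume (I) and (II). Then $c_1\lambda(W)\le\Var F\le c_2\lambda(W)$, where
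$c_1,c_2\in(0,\infty)$ depend only on $d$, $a$, $\theta$, $\nu_d$ and
$\nu_{2d}$.
\end{prop}

\begin{corollary}\label{cor:rate}
Assume (I) and (II), and let $X_n$ be the normalized count for the window
$n^{1/d}W$. There are $c,C\in(0,\infty)$ such that, for all $n\in\N$,
\[
  c\,n^{-1/2}\le\dK(X_n,N)\le\max\{\dW(X_n,N),\dK(X_n,N)\}\le C\,n^{-1/2}.
\]
\end{corollary}

This rate is obtained in \cite[Theorem~2.3]{BMT} under an additional integral
inequality for $\theta$ and $\nu$, which is verified there for
$\theta(\diff t)=t^\tau\diff t$ with $-1<\tau\le d-1$.
Corollary~\ref{cor:rate} needs no such condition. For these power-law
measures, \cite[Theorem~2.4 and Corollary~2.5]{BMT} also track the constants
and treat growing intensity at a fixed time $a$. We do not reprove those two
supplementary results.

We close this section with the notation and tools used in the proofs. The set
\[
  \YY:=\{\by\in\XX:\ t_y\le a,\ \dist(y,W)\le av_y\}
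\]
contains $A$ and every $L_\bx$ with $\bx\in A$. It has finite $\mu$-measure,
because $W$ is bounded and $\nu_d<\infty$. From now on we restrict $\eta$ and
$\mu$ to $\YY$, which leaves $F$ unchanged, and all points $\bx,\by,\bz$ lie
in $\YY$.

By a \emph{functional} we mean a measurable function of a finite counting
measure $\sM$ on $\YY$, and possibly of some points of $\YY$, whose absolute
value is bounded by a polynomial in $\sM(\YY)$ uniformly in those points.
Every function of $\sM$ below is of this kind. Since $\eta(\YY)$ has all
moments, the expectations and integrals involving them converge absolutely
and may be interchanged. We omit the argument $\eta$, write $\|\cdot\|_2$ for
the norm in $L^2(\P)$, and put $D_\by G(\sM):=G(\sM+\delta_\by)-G(\sM)$. For
functionals $h=(h_\by)_{\by\in\YY}$ and $G$, the Mecke formula and the
Poincar\'e inequality \cite[Theorems~4.1 and~18.7]{LP} state that
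\begin{gather}
  \E\int h_\by(\eta-\delta_\by)\,\eta(\diff\by)
    =\E\int h_\by(\eta)\,\mu(\diff\by),\label{eq:mecke}\\
  \Var G\le\E\int(D_\bz G)^2\,\mu(\diff\bz).\label{eq:poincare}
\end{gather}
Apart from these, we quote only the standard bounds for Stein's equation.

Let $S_\by:=\{\bx\in A:\by\in L_\bx\}$ be the part of $A$ covered by $\by$.
An added seed may itself be exposed, and it hides the exposed seeds in
$S_\by$, so
\begin{equation}\label{eq:DF}
  D_\by F(\sM)=\ind_A(\by)H_\by(\sM)-\int_{S_\by}H_\bx(\sM)\,\sM(\diff\bx).
\end{equation}
Put $\kappa:=\omega_da^d\theta([0,a])$, where $\omega_d$ is the volume of the
unit ball. If $\bx\in S_\by$, then $\|x-y\|\le av_y$. Hence
\begin{equation}\label{eq:size}
  \mu(S_\by)\le\kappa v_y^d,\qquad\text{and}\qquad
  \mu(L_\bx)\le\kappa\nu_d\quad\text{for }\bx\in A.
\end{equation}
In the same way, for measurable $\phi\ge0$, Fubini's theorem gives
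\begin{equation}\label{eq:fubini}
  \int\mu(S_\by)\phi(v_y)\,\mu(\diff\by)
  =\int_A\int_{L_\bx}\phi(v_y)\,\mu(\diff\by)\,\mu(\diff\bx)
  \le\kappa\mu(A)\int v^d\phi(v)\,\nu(\diff v),
\end{equation}
where $\mu(A)=\theta([0,a])\lambda(W)$.

\section{Variance estimation}\label{sec:var}

For the lower bound we correlate $F$ with the number of seeds born just
before the last possible birth time, since such seeds have little time to
hide others. This is an instance of the standard bound by projection on the
first chaos, which is used for Laguerre tessellations in \cite{BGH}.

\begin{proof}[Proof of Proposition~\ref{prop:var}]
By \eqref{eq:DF}, $(D_\by F)^2\le\ind_A(\by)+\eta(S_\by)^2$. By
\eqref{eq:size}, $\E\,\eta(S_\by)^2\le\mu(S_\by)(1+\kappa v_y^d)$. Thus
\eqref{eq:poincare} and \eqref{eq:fubini} give the upper bound
\[
  \Var F\le\mu(A)(1+\kappa\nu_d+\kappa^2\nu_{2d}).
\]

For the lower bound, put $w:=e^{-\kappa\nu_d}$, so that $\E H_\by\ge w$ for
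$\by\in A$. Let $t^*$ be the largest point in the support of the restriction
of $\theta$ to $[0,a]$, and choose $\varepsilon>0$ with
$\omega_d\varepsilon^d\theta([0,a])\nu_d\le w/2$. The interval
$J:=[t^*-\varepsilon,t^*]\cap\R_+$ has $\theta(J)>0$. Put
$U:=W\times J\times\R_+$. If $\by\in U$, then $\mu$-almost all
$\bx\in S_\by$ satisfy $t_x-t_y\le\varepsilon$, and so \eqref{eq:DF} gives
\[
  \E D_\by F\ge w-\mu(S_\by)\ge w-\omega_d\varepsilon^d\theta([0,a])v_y^d.
\]
By the Mecke formula,
\[
  \Cov(F,\eta(U))=\int_U\E D_\by F\,\mu(\diff\by)\ge\frac w2\,\mu(U).
\]
As $\Var\eta(U)=\mu(U)=\theta(J)\lambda(W)$, the Cauchy--Schwarz inequality
yields $\Var F\ge w^2\theta(J)\lambda(W)/4$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For a functional $h=(h_\by)_{\by\in\YY}$, define the compensated sum
\[
  I(h)(\sM):=\int h_\by(\sM-\delta_\by)\,\sM(\diff\by)
     -\int h_\by(\sM)\,\mu(\diff\by).
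\]
We need two well-known identities, whose proofs we include. The Mecke formula
\eqref{eq:mecke}, applied to $G(\sM+\delta_\by)h_\by(\sM)$, gives
\begin{equation}\label{eq:dual}
  \E[G\,I(h)]=\E\int h_\by\,D_\by G\,\mu(\diff\by).
\end{equation}
The definition of $I$ shows that $D_\bz I(h)=h_\bz+I(D_\bz h)$. Using
\eqref{eq:dual} first with $G=I(h)$ and then with $G=h_\bz$, we obtain
\begin{equation}\label{eq:iso}
  \E I(h)^2=\E\int h_\bz^2\,\mu(\diff\bz)
   +\E\iint D_\bz h_\by\,D_\by h_\bz\,\mu(\diff\by)\,\mu(\diff\bz).
\end{equation}

The first lemma writes the centred count as a compensated sum. For
$\bx\in A$ and $\by\in\YY$, define
\begin{align}
  \psi_\bx(\sM)&:=\int_0^1s^{\sM(L_\bx)}e^{-s\mu(L_\bx)}\,\diff s\in[0,1],
  \notag\\
  u_\by(\sM)&:=\ind_A(\by)H_\by(\sM)-\int_{S_\by}\psi_\bx(\sM)\,\mu(\diff\bx).
  \label{eq:u}
\end{align}
Up to sign and a shift of its argument, $\psi_\bx$ is the solution of Chen's
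equation for Poisson approximation \cite{Chen} with test set $\{0\}$.

\begin{lemma}\label{lem:rep}
We have $F-\E F=I(u)$.
\end{lemma}

\begin{proof}
Fix $\bx\in A$ and write $k:=\eta(L_\bx)$ and $m:=\mu(L_\bx)$. Then
\[
  I(\psi_\bx\ind_{L_\bx})=\int_0^1(ks^{k-1}-ms^k)e^{-sm}\,\diff s
  =\big[s^ke^{-sm}\big]_{s=0}^{s=1}=e^{-\mu(L_\bx)}-H_\bx.
\]
Since $\bx\notin L_\bx$, we also have
$I(\ind_AH)=F-\int_AH_\bx\,\mu(\diff\bx)$. Subtracting the integral over
$\bx\in A$ of the first identity from the second gives
$I(u)=F-\int_Ae^{-\mu(L_\bx)}\mu(\diff\bx)$. The last integral equals $\E F$,
because $\E I(u)=0$ by \eqref{eq:mecke}.
\end{proof}

The second lemma treats both distances at once.

\begin{lemma}\label{lem:stein}
Let $\sigma^2:=\Var F$ and $T:=\int u_\by D_\by F\,\mu(\diff\by)$. Then
\[
  \max\{\dW(X,N),\dK(X,N)\}
  \le\frac{\sqrt{\Var T}+2\,\|I(|u|DF)\|_2}{\sigma^2}.
\]
\end{lemma}

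\begin{proof}
Let $\varphi$ be either $1$-Lipschitz or the indicator of $(-\infty,r]$. Let
$f$ be the bounded, absolutely continuous solution of Stein's equation
\[
  f'(s)-sf(s)=\varphi(s)-\E\varphi(N),
\]
with $f'$ defined at every point by this equation. By
\cite[Lemmas~2.3 and~2.4]{CGS}, $|f'|\le1$. Moreover, $f'$ is $2$-Lipschitz in
the first case, while in the second case $sf(s)$ is non-decreasing and
$|sf(s)|\le1$. Put $g(s):=2s$ in the first case and $g(s):=sf(s)-\varphi(s)$
in the second. In both cases $g$ is non-decreasing, $\|g(X)\|_2\le2$, and
$|f'(t)-f'(s)|\le|g(t)-g(s)|$ for all $s,t$. Integrating the last inequality
gives
\begin{equation}\label{eq:taylor}
  |f(s+\Delta)-f(s)-\Delta f'(s)|\le\Delta\big(g(s+\Delta)-g(s)\big),
  \qquad s,\Delta\in\R.
\end{equation}

By Lemma~\ref{lem:rep} and \eqref{eq:dual}, we have $\E T=\sigma^2$ and
\[
  \E[Xf(X)]=\frac1\sigma\,\E\int u_\by\,D_\by f(X)\,\mu(\diff\by).
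\]
Apply \eqref{eq:taylor} with $s=X$ and $\Delta=D_\by F/\sigma$. This yields
\begin{align*}
  |\E\varphi(X)-\E\varphi(N)|&=|\E[f'(X)-Xf(X)]|\\
  &\le\E\Big|1-\frac T{\sigma^2}\Big|
   +\frac1{\sigma^2}\,\E\int|u_\by|\,D_\by F\,D_\by g(X)\,\mu(\diff\by).
\end{align*}
The first term is at most $\sqrt{\Var T}/\sigma^2$. By \eqref{eq:dual}, the
last expectation equals $\E[g(X)\,I(|u|DF)]$, which is at most
$2\|I(|u|DF)\|_2$.
\end{proof}

It remains to estimate the two terms in the numerator. Below, $C$ denotes
constants that depend only on $d$, $a$, $\theta([0,a])$ and $\nu_{4d}$.

\begin{lemma}\label{lem:est}
Let $h_\by$ be either $u_\by D_\by F$ or $|u_\by|D_\by F$. Then
\[
  \Var\int h_\by\,\mu(\diff\by)\le C\lambda(W)
  \qquad\text{and}\qquad \E I(h)^2\le C\lambda(W).
\]
\end{lemma}

\begin{proof}
Put $\rho_\by:=(1+v_y)^d$ and $b_\by:=\ind_A(\by)+\mu(S_\by)$. Write
$\by\sim\bz$ if $\|y-z\|\le a(v_y+v_z)$. By \eqref{eq:size},
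\eqref{eq:fubini} and (II),
\begin{equation}\label{eq:b}
  b_\by\le C\rho_\by,\qquad
  \int b_\by\rho_\by^3\,\mu(\diff\by)\le C\lambda(W).
\end{equation}
Since $v_y+v\le(1+v_y)(1+v)$, we also have
\begin{equation}\label{eq:nbr}
  \int\ind_{\by\sim\bz}\,\rho_\bz^2\,\mu(\diff\bz)
  \le\kappa\int(v_y+v)^d(1+v)^{2d}\,\nu(\diff v)\le C\rho_\by.
\end{equation}

We read off two properties of $h$ from \eqref{eq:DF} and \eqref{eq:u}.
First, $|u_\by|\le b_\by$, so $|h_\by(\sM)|\le b_\by(1+\sM(S_\by))$ for every
$\sM$. Second, $h_\by$ depends only on the restriction of $\sM$ to $S_\by$ and
to the sets $L_\bx$ with $\bx\in S_\by\cup\{\by\}$. Every point $\bz$ of these
sets satisfies $\by\sim\bz$ by the triangle inequality, so $D_\bz h_\by=0$
unless $\by\sim\bz$. The Poisson variable $\eta(S_\by)$ has
$\|\eta(S_\by)\|_2\le1+\mu(S_\by)\le C\rho_\by$. Applying the first property
to $\eta$ and to $\eta+\delta_\bz$, we conclude that
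\begin{equation}\label{eq:h}
  \|h_\by\|_2\le Cb_\by\rho_\by,\qquad
  \|D_\bz h_\by\|_2\le Cb_\by\rho_\by\ind_{\by\sim\bz}
  \le C\rho_\by^2\ind_{\by\sim\bz}.
\end{equation}
Consequently, by \eqref{eq:nbr} and \eqref{eq:b},
\[
  K:=\iint\|D_\bz h_\by\|_2\,\rho_\bz^2\,\mu(\diff\bz)\,\mu(\diff\by)
  \le C\int b_\by\rho_\by^2\,\mu(\diff\by)\le C\lambda(W).
\]

Both assertions now follow. By \eqref{eq:h} and \eqref{eq:nbr}, we have
$\int\|D_\bz h_\by\|_2\,\mu(\diff\by)\le C\rho_\bz$. We use this for one of
the two factors in the square below. The Poincar\'e and Minkowski
inequalities then give
\[
  \Var\int h_\by\,\mu(\diff\by)
  \le\int\Big(\int\|D_\bz h_\by\|_2\,\mu(\diff\by)\Big)^2\mu(\diff\bz)\le CK.
\]
Finally, $\|h_\by\|_2^2\le Cb_\by\rho_\by^3$ and
$\|D_\by h_\bz\|_2\le C\rho_\bz^2$. Hence \eqref{eq:iso}, the Cauchy--Schwarz
inequality and \eqref{eq:b} give
\[
  \E I(h)^2\le C\int b_\by\rho_\by^3\,\mu(\diff\by)+CK\le C\lambda(W).
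  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:est}, both terms in the numerator in Lemma~\ref{lem:stein}
are at most $C\sqrt{\lambda(W)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The upper bound follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:var}, since $\lambda(n^{1/d}W)=n\lambda(W)$. For the
lower bound we use the argument of Englund \cite{Eng}, as is done in
\cite{BMT}. Let $F_n$ be the count for the window $n^{1/d}W$, and let
$\sigma_n^2$ be its variance. By Chebyshev's inequality, with probability at
least $3/4$ the variable $F_n$ equals one of the at most $4\sigma_n+1$
integers within distance $2\sigma_n$ of its mean. It therefore has an atom of
mass at least $3/(16\sigma_n+4)$. As $N$ has no atoms, $\dK(X_n,N)$ is at
least half of this mass. It remains to note that
$\sigma_n^2\le c_2n\lambda(W)$.
\end{proof}

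\end{document}
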